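# The moduli space of six-dimensional intersecting-brane vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which vacua of the $T^4/\mathbb Z_2$ orientifolds are related by brane recombination along exactly flat directions of the tree-level potential. With Brane Supersymmetry Breaking the open-string moduli space is irreducible, of quaternionic dimension 256. All vacua of minimal tension thus lie on one Higgs branch, which proves for them a conjecture of Angelantonj, Condeescu, Dudas and Pradisi. In the supersymmetric case the corresponding claim fails: the moduli space has exactly $2^{19}$ connected components, each irreducible of quaternionic dimension 224. Three congruences decide whether two intersecting-brane vacua are connected. They show, for instance, that the known ${\rm U}(13)\times{\rm U}(3)\times{\rm U}(4)$ model cannot be reached from the ${\rm U}(16)\times{\rm U}(16)$ one.

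## 1. Introduction and summary of results

The R-R charge of a D5 brane can be carried by an instanton on the D9 branes [1] or, in a compact space, by a constant Abelian magnetic field [2]. A given orientifold therefore admits many solutions of its tadpole conditions, which after T-duality become configurations of intersecting branes. It is natural to ask whether they are different points of a single moduli space.

Angelantonj, Condeescu, Dudas and Pradisi [3] addressed this question for the $T^4/\mathbb Z_2$ orientifolds. They stated that all supersymmetric vacua are connected to the ${\rm U}(16)\times{\rm U}(16)$ model [4]. They also conjectured that all vacua with Brane Supersymmetry Breaking are connected to the ${\rm SO}(16)^2\times{\rm USp}(16)^2$ model [5], possibly across an energy barrier. Their evidence was the conservation of R-R charge, together with a comparison of spectra in examples. A further, almost rigid, vacuum was treated in terms of homology cycles in [6]. Charge conservation, however, does not produce a path between two vacua, and in one example of [3] the proposed Higgs mechanism gave the wrong spectrum.

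In this paper we settle the question for all configurations of minimal tension, including curved branes and non-Abelian bundles. Our results are the following.

**(A)** *With Brane Supersymmetry Breaking, the tree-level open-string moduli space is irreducible, of quaternionic dimension 256. Any two vacua of minimal tension are joined by exactly flat directions.*

**(B)** *In the supersymmetric case, the moduli space of configurations with no unpaired brane on the O-planes has exactly $2^{19}$ connected components. Each is irreducible, of quaternionic dimension 224. Two intersecting-brane vacua lie on the same component if and only if they satisfy the congruences (4.3).*

We work at disk level, with the closed-string fields held at the orbifold point and with rectangular tori that are large in string units. The only physical input is the standard description of calibrated D-branes by coherent sheaves, recalled in section 2.1. Everything else is derived from it. We do not address the one-loop potential that lifts the flat directions when supersymmetry is broken.

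Several ingredients have a history. Berkooz et al. [7] found discrete sectors among the models with orthogonal branes, and connected the consistent ones through smooth K3 surfaces. Their conditions were interpreted in K-theory in [8]. Recombined branes were described as curves in $\mathbb P^1\times\mathbb P^1$ by Sen [9], and the double intersection of a D7 brane with an ${\rm O}7_-$ plane was explained in [10]. The generic part of our moduli space is a relative Prym variety, of the kind studied in [11]. Those works follow the branch of generic curves, whereas intersecting-brane vacua are highly singular and might belong to other branches. Our main step is to show that no other branch exists. For this we adapt the dimension argument used for the Hitchin fibration in [12].

The paper is organised as follows. In section 2 we describe the brane configurations and the curves they wrap. In section 3 we show that every configuration can be deformed into a single recombined brane. Sections 4 and 5 treat the supersymmetric and the non-supersymmetric vacua, with examples. Three appendices contain the technical steps.

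## 2. Brane recombination and holomorphic curves

### 2.1 Branes of minimal tension

We use the D7-brane frame of [3]. The torus has coordinates $z_k=x_k+iy_k$, the orbifold generator is $g=-1$, and the orientifold involves $\mathcal R:z_k\to\bar z_k$. A sign $\sigma$ distinguishes the supersymmetric projection, $\sigma=+1$, from Brane Supersymmetry Breaking, $\sigma=-1$. For stacks of $N_a$ branes with wrapping numbers $(m_a^1,n_a^1;m_a^2,n_a^2)$, the untwisted tadpole conditions read

$$\sum_aN_a\,m_a^1m_a^2=16,\qquad \sum_aN_a\,n_a^1n_a^2=16\,\sigma. \tag{2.1}$$

It is convenient to pass to the complex coordinates

$$u=x_1+ix_2,\qquad v=y_1+i\sigma y_2 .$$

The torus becomes a product $A=E_1\times E_2$ of elliptic curves, and $\mathcal R(u,v)=(u,-v)$. The group $G=\{1,g,\mathcal R,g\mathcal R\}$ now acts holomorphically, with quotient map $\pi:A\to\mathbb P^1\times\mathbb P^1$.

The reflection $\mathcal R$ fixes four horizontal ${\rm O}7_-$ planes $H_j$. The reflection $g\mathcal R$ fixes four vertical planes $V_i$, of type ${\rm O}7_-$ for $\sigma=+1$ and ${\rm O}7_+$ for $\sigma=-1$. The planes cross at the sixteen fixed points $f$ of $g$, which we call corners.

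The tadpole conditions fix the integral of the Kähler form of $A$ over the branes. By Wirtinger's inequality, the total tension is then minimal precisely when the branes are holomorphic. For flat branes at angles $\varphi^1,\varphi^2$ this means $\varphi^1=\sigma\varphi^2$. Configurations of larger tension clearly cannot be reached along flat directions.

On the covering torus, holomorphic branes preserve eight supercharges for both values of $\sigma$. The disk potential for the open-string bosons is a truncation of the potential of this supersymmetric system. Its zeros are therefore described in both cases by the usual dictionary [10, 13]: solutions of the F-terms are coherent sheaves, and the D-terms select the polystable ones.

A *configuration* thus consists of a sheaf $F$ on $A$, pure of dimension one, with two additional structures.

* An action $\gamma$ of $g$ on $F$, with $\gamma^2=1$.
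* An isomorphism $F\simeq\mathcal R^*F^\vee$, where $F^\vee=\mathcal Ext^1(F,\mathcal O)$.

The isomorphism is a non-degenerate pairing with values in meromorphic functions modulo holomorphic ones, and it must obey

$$\langle b,a\rangle=-\mathcal R^*\langle a,b\rangle,\qquad \langle\gamma a,\gamma b\rangle=\sigma\,g^*\langle a,b\rangle. \tag{2.2}$$

These signs reproduce the known Chan-Paton groups. For instance, branes on $v=0$ have a pairing proportional to $1/v$. It respects the eigenspaces of $\gamma$ for $\sigma=-1$, giving ${\rm SO}\times{\rm SO}$, and exchanges them for $\sigma=+1$, giving a unitary group.

Let $D$ be the support of $F$, counted with multiplicity. Let the twisted charge $q_f$ be the supertrace of $\gamma$ on the derived fibre of $F$ at $f$. Tadpole cancellation requires

$$D\cdot H_j=D\cdot V_i=32,\qquad q_f=0\quad\text{for all } f. \tag{2.3}$$

We denote by $\mathcal M$ the algebraic stack of these configurations. Its dimensions are complex, and are counted as the number of parameters minus the dimension of the gauge group ${\rm Aut}(F)$.

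We shall impose the D-terms only at the end. Semistability is an open condition, so it preserves irreducibility, and it holds whenever $D$ is reduced and irreducible. A semistable configuration degenerates, within a connected family, to the polystable one that represents it in the moduli space. Statements about the components of $\mathcal M$ therefore pass to the moduli space of vacua, as long as the generic $D$ is reduced and irreducible. Intersecting-brane vacua are sums of flat line bundles on holomorphic tori, and are polystable.

### 2.2 Tachyon matrices

Near a corner, $F$ is the cokernel of a holomorphic $r\times r$ tachyon matrix $T$, with

$$T(u,-v)=-T(u,v)^t,\qquad T(-u,-v)=\sigma\,\gamma\,T(u,v)\,\gamma. \tag{2.4}$$

Here $\gamma$ is diagonal, with $r_\pm$ eigenvalues $\pm1$. At the other points of an O-plane, only the relation associated with the corresponding reflection is present. This local form is derived in appendix A.

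The curve $D$ is given by $\det T=0$. The generators of $F$ transform with $\gamma$ and the relations with $\sigma\gamma$, so that

$$q_f=(1-\sigma)(r_+-r_-). \tag{2.5}$$

By (2.4), $\det T$ has parity $(-1)^r$ in $v$ and $(-\sigma)^r$ in $u$.

For $\sigma=-1$, the twisted tadpoles give $r_+=r_-$, and $r$ is even.

For $\sigma=+1$, the parity of $r$ equals that of the multiplicity in $D$ of either plane through the corner. It is therefore common to all corners, and it is constant in connected families. Odd $r$ describes an unpaired brane on every O-plane, which never occurs when branes come with their images, as in [3]. We exclude this case from $\mathcal M$.

In both cases $\det T$ is then even in $u$ and in $v$. Hence $D=\pi^*\bar D$, where $\bar D\subset\mathbb P^1\times\mathbb P^1$ is the zero locus of a polynomial $\Delta$ of bidegree $(16,16)$.

### 2.3 The allowed curves

Let $\Gamma\subset A$ be the union of the ${\rm O}7_-$ planes. Its image $\bar\Gamma$ is a union of lines, with equation $h=0$. On $\Gamma$ the tachyon matrix is antisymmetric, and $\det T=p^2$ with

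$$p={\rm Pf}\,T(u,0)\quad\text{on }H_j,\qquad p=i^{\,r_-}\,{\rm Pf}\big(T(0,v)\gamma\big)\quad\text{on }V_i. \tag{2.6}$$

The second expression is needed only for $\sigma=+1$, and the two agree at the corner. As explained in appendix A, these functions define an invariant section $p$ of a $g$-equivariant line bundle $\mathcal P$ on $\Gamma$, with

$$\mathcal P^2\simeq\pi^*\mathcal O(16,16)|_\Gamma,\qquad p^2=\Delta|_\Gamma. \tag{2.7}$$

By (2.4), $g$ acts on the fibre of $\mathcal P$ at a corner as $\sigma^{r/2}(-1)^{r_-}$.

**The case $\sigma=-1$.** This sign is $+1$, since $r_+=r_-$. On each of the four disjoint lines, $\Delta$ is therefore the square of a polynomial of degree 8. These polynomials determine $\Delta$ up to a term $hQ$, with $Q$ of bidegree $(16,12)$. The allowed curves thus belong to an irreducible variety $\mathcal B$ of dimension

$$4\cdot9+17\cdot13-1=256 .$$

**The case $\sigma=+1$.** We call a corner odd if $r_-$ is odd. The bundle $\mathcal P$ has degree 16 on each plane, so each plane contains an even number $2s$ of odd corners. There are $2^9$ such patterns on the $4\times4$ grid, and the pattern determines $\mathcal P$ on each plane.

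The gluing at the corners involves one parameter in $\mathbb C^*$ for each of the nine independent loops of $\bar\Gamma$, and eq. (2.7) fixes each parameter up to a sign. There are thus $2^{18}$ possible bundles $\mathcal P$. Since this set is finite, $\mathcal P$ is constant in connected families.

Invariant sections of $\mathcal P$ on a plane correspond to polynomials of degree $8-s$. They vanish at the odd corners and must match at the even ones, and these conditions are independent because $8-s\geq6$. The sum of $s$ over the eight planes is the number $N_{\rm odd}$ of odd corners. Hence $p$ depends on

$$(72-N_{\rm odd})-(16-N_{\rm odd})=56$$

parameters. The polynomial $Q$ now has bidegree $(12,12)$. For fixed $\mathcal P$, the pairs $(p,\Delta)$ modulo rescalings form an irreducible variety $\mathcal B$ of dimension $56+169-1=224$.

In both cases we obtain a map from $\mathcal M$, or from its part with given $\mathcal P$, to an irreducible variety with

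$$\dim\mathcal B=240-16\,\sigma. \tag{2.8}$$

## 3. The Higgs branch

We now show that *every irreducible component of $\mathcal M$ maps onto a dense subset of $\mathcal B$*. The proof compares a lower bound on the number of flat directions with an upper bound on those that leave the curve unchanged.

### 3.1 Counting flat directions

The group $G$ acts on ${\rm Ext}^i(F,F)$, with $g$ acting by conjugation and $\mathcal R$ by minus the adjoint. Let $e_i$ be the dimension of the invariant subspace. Then $e_0$ is the dimension of the gauge group, $e_1$ counts the massless complex scalars, and $e_2$ counts the F-terms.

In appendix B we show that Serre duality gives $e_2=e_0$ and a symplectic form on the invariant part of ${\rm Ext}^1(F,F)$. We also show that, for every configuration,

$$d\equiv e_1-2e_0=480-32\,\sigma=2\dim\mathcal B. \tag{3.1}$$

The miniversal deformation space of $F$ is defined by at most $e_2$ equations in $e_1$ variables. Whatever higher-order terms these equations contain, each irreducible component $W$ of $\mathcal M$ therefore satisfies

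$$\dim W\geq e_1-e_2-e_0=d. \tag{3.2}$$

### 3.2 Deformations at fixed curve

Let $Z$ be an irreducible component, with its reduced structure, of the locus of configurations with a given $D$. The curve may be singular and may contain coincident branes. We claim that

$$\dim Z\leq d/2. \tag{3.3}$$

Choose a family $\mathcal F$ on $S\times A$, with $S$ smooth and affine, that provides a chart for an open part of $Z$. At a generic point, the Kodaira-Spencer map $\kappa:TS\to{\rm Ext}^1(F,F)$ has an image of dimension $\dim Z+e_0$. The symplectic form pulls back to

$$\tau(\xi,\xi')=\int_A{\rm tr}\big(\kappa(\xi)\,\kappa(\xi')\big)\wedge du\wedge dv .$$

Up to a constant, $\tau$ is the component of ${\rm ch}_2(\mathcal F)$ in $H^0(S,\Omega^2)\otimes H^2(A,\mathcal O)$ [14, ch. 10]. It is therefore defined for every coherent sheaf on $S\times A$, and is additive in exact sequences.

Let $\rho:\tilde D\to A$ be the normalisation of the reduced curve. The Grothendieck group of sheaves supported on $S\times D$ is generated by the structure sheaves of subvarieties. Each subvariety is the birational image of a subvariety of $S\times\tilde D$. By induction on the dimension, the group is thus generated by sheaves of the form $({\rm id}\times\rho)_*\mathcal G$.

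After shrinking $S$, we may take $\mathcal G$ flat over $S$. The Kodaira-Spencer classes then come from ${\rm Ext}^1$ groups on $\tilde D$. Their product comes from an ${\rm Ext}^2$ group on a smooth curve, which vanishes. Hence $\tau=0$ on the generators, and therefore for $\mathcal F$.

The image of $\kappa$ is thus isotropic. It follows that $\dim Z+e_0\leq e_1/2$, which is eq. (3.3).

By (3.2) and (3.3), the image of $W$ in $\mathcal B$ has dimension at least $d/2$. This equals $\dim\mathcal B$, and $\mathcal B$ is irreducible, so the image is dense.

### 3.3 The generic recombined brane

It remains to describe the configurations over a generic point of $\mathcal B$.

A generic $p$ has only simple zeros on each plane, and vanishes at no corner other than the odd ones. At fixed $p$, the curves $\bar D$ form a linear system whose base points are the zeros of $p$. By Bertini's theorem the generic $\bar D$ is smooth elsewhere. It is also smooth at the base points, because of the term $hQ$ or, at an odd corner, because $p$ has simple zeros. Being ample, it is irreducible, of genus $15^2=225$. For $\sigma=-1$ it meets the four ${\rm O}7_+$ lines transversally, in 64 points.

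The curve $D$ then has a node at each zero of $p$ and no other singularity. It has at most $8\cdot16=128$ nodes.

Moreover, $D$ is irreducible. Otherwise it would have $c=2$ or $c=4$ components, permuted transitively by $G$. Each component $D_1$ would have $D_1\cdot H_j=D_1\cdot V_i=32/c$, and the Hodge index theorem would give $D_1^2\leq2048/c^2$. Then

$$D_1\cdot(D-D_1)\geq2048\,\frac{c-1}{c^2}\geq384 ,$$

which exceeds the number of nodes.

A configuration on $D$ is a torsion-free sheaf of rank one. It cannot be locally free at a node, since the nodes lie on $\Gamma$, where $r$ is even. Hence $F=\rho_*L$ for a $g$-equivariant line bundle $L$ on the normalisation $\tilde D$.

Multiplying the pairing by $du\wedge dv$ and taking the residue, we obtain an isomorphism

$$L\otimes\mathcal R^*L\simeq K_{\tilde D}. \tag{3.4}$$

Since $du\wedge dv$ is odd under $\mathcal R$ and even under $g$, eq. (2.2) says that this isomorphism is symmetric, and has parity $\sigma$ under $g$. The gauge group is reduced to $\pm1$.

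Finally, let $C=\tilde D/g$, which is a connected double cover of $\bar D$. The reflection fixing an ${\rm O}7_-$ plane exchanges the two branches of each node on it. The cover is therefore unramified for $\sigma=+1$, and is branched at the 64 intersections with the ${\rm O}7_+$ planes for $\sigma=-1$.

We shall use two results of Mumford [15] on the norm map ${\rm Nm}$ of a connected double cover of smooth curves.

* If the cover is ramified, the kernel of ${\rm Nm}$ is a connected abelian variety.
* If it is unramified, the line bundles $L_0$ with ${\rm Nm}\,L_0\simeq K_{\bar D}$ form two translates of an abelian variety, distinguished by the parity of $h^0(L_0)$.

The dimension of the abelian variety is the difference of the genera. In our case this is 256 and 224 respectively, and thus equals $d/2$.

## 4. Supersymmetric vacua

### 4.1 The connected components

Let $\sigma=+1$, and fix $\mathcal P$ and a generic pair $(p,\Delta)$.

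The fixed points of $g$ on $\tilde D$ lie over the odd corners, where the minimal tachyon matrix has $r_+=r_-=1$. Its off-diagonal entry is $t=\alpha u+\beta v+\dots$, while its diagonal entries are of order $uv$. Thus

$$\det T=\alpha^2u^2-\beta^2v^2+\dots,\qquad p|_{H}=\alpha u+\dots,\qquad p|_{V}=-i\beta v+\dots$$

The even generator of $F$ lives on the branch tangent to $t=0$, and the odd generator on the other branch. The section $p$ determines the ratio $\alpha:\beta$, and hence the action of $\gamma$ on $L$ at all fixed points.

Consequently $L$ is the pull-back of a line bundle $L_0$ on $C$, twisted by the points where $\gamma=-1$. These points and their $\mathcal R$ images make up the ramification divisor of $\tilde D\to C$. Eq. (3.4) therefore reduces to

$${\rm Nm}\,L_0\simeq K_{\bar D}.$$

Conversely, every such $L_0$ defines a configuration with the given $(p,\Delta)$. The generic fibre thus has exactly two components, distinguished by

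$$\nu=\dim H^0(A,F)^g\ \ {\rm mod}\ 2. \tag{4.1}$$

In appendix C we show that $\nu$ is constant in all connected families.

Now fix both $\mathcal P$ and $\nu$. The corresponding part of $\mathcal M$ is open, closed and non-empty, and its generic fibre over $\mathcal B$ is irreducible of dimension $d/2$. By section 3, each irreducible component dominates $\mathcal B$ with fibres of dimension at least $d/2$, and so contains the whole generic fibre. There is therefore only one component, of dimension $d=448$.

The $2^{18}\cdot2$ values of $(\mathcal P,\nu)$ thus label the connected components, as stated in (B).

### 4.2 The invariants of intersecting branes

An intersecting-brane vacuum has the form $F=F'\oplus\mathcal R^*F'^\vee$, where $F'$ contains one member of each pair of orientifold images. Let $D'$ be the support of $F'$ on the covering torus, and set

$$k_f=\tfrac12\,q_f(F')=\sum_aN_a\,\epsilon_a^f .$$

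Here $\epsilon^f_a=\pm1$ is the eigenvalue of $\gamma$ on a fractional brane crossing $f$, and $\epsilon^f_a=0$ for all other branes.

Choose lattice vectors $\lambda$ of $E_1$ and $\mu$ of $E_2$ representing the three non-zero classes modulo 2 in each lattice. For each of the nine pairs, let $\Sigma_{\lambda\mu}$ be the two-torus they span, and define

$$K_{\lambda\mu}=D'\cdot\Sigma_{\lambda\mu}+k_0+k_{\lambda/2}+k_{\mu/2}+k_{(\lambda+\mu)/2}. \tag{4.2}$$

*Two vacua are connected if and only if the differences of these quantities obey*

$$\delta k_f\equiv0\ \ {\rm mod}\ 2,\qquad \delta K_{\lambda\mu}\equiv0\ \ {\rm mod}\ 4,\qquad \sum_f\delta k_f\equiv0\ \ {\rm mod}\ 8. \tag{4.3}$$

To prove this, write $F'$ near a corner as the cokernel of a matrix $t$, with $t(-u,-v)=\gamma_0\,t(u,v)\,\gamma_1$. If $\gamma_0$ and $\gamma_1$ have $l_0$ and $l_1$ negative eigenvalues, then $k_f=l_1-l_0$. The full tachyon matrix is

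$$T=\begin{pmatrix}0&t(u,v)\\-t(u,-v)^t&0\end{pmatrix},\qquad\gamma=\gamma_0\oplus\gamma_1 .$$

Up to a common sign, eq. (2.6) gives

$$p|_H=\det t,\qquad p|_V=i^{\,l_0+l_1}(-1)^{l_1}\det t=i^{-k_f}\det t .$$

Thus $\mathcal P$ is the restriction of $\mathcal O(D')$ to $\Gamma$, with the gluing at each corner modified by the phase $i^{-k_f}$. The odd corners are those with odd $k_f$, which yields the first congruence.

Suppose that this congruence holds. The bundle $\mathcal O(\delta D')$ has degree zero on each plane, and $g$ acts trivially on its fibres at the corners. Its connection of constant curvature is flat along each plane and descends to $\bar\Gamma$.

The loops of $\bar\Gamma$ are generated by the boundaries of the nine parallelograms with sides $\lambda/2$ and $\mu/2$. Each parallelogram carries a quarter of the flux through $\Sigma_{\lambda\mu}$, so by Stokes' theorem the holonomy is $i^{\pm\delta D'\cdot\Sigma_{\lambda\mu}}$. The modified gluings contribute a sign $i^{\,\delta k_f}$ at each vertex. The two bundles $\mathcal P$ agree precisely when all nine products equal one, which is the second congruence.

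Finally, Serre duality identifies $H^0(\mathcal R^*F'^\vee)^g$ with the dual of $H^1(F')^g$. Hence $\nu$ is the invariant Euler characteristic of $F'$, modulo 2. Flat branes have $\chi(F')=0$, and the Lefschetz formula gives

$$\nu\equiv\frac12\Big(\chi(F')+\frac14\sum_fq_f(F')\Big)=\frac14\sum_fk_f\ \ {\rm mod}\ 2 .$$

This yields the third congruence, and completes the proof of (B).

### 4.3 Examples

For the ${\rm U}(16)\times{\rm U}(16)$ model, all the residues in (4.3) vanish.

**Even multiplicities.** A fractional brane contributes $0$ or $\pm4$ to $\sum_fk_f$, and an even number to each $K_{\lambda\mu}$. To see the latter, note that its four fixed points and the four vertices in (4.2) are two affine planes in $\mathbb F_2^4$. Both the intersection number and the number of common points are odd exactly when these planes are transverse. A bulk brane, together with its orbifold image, also contributes an even number.

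Hence *every vacuum in which all the $N_a$ are even is connected to the ${\rm U}(16)\times{\rm U}(16)$ model*. This covers the supersymmetric six-dimensional examples of [3].

**A disconnected vacuum.** Consider the magnetised models of [2]. They contain $N$ branes with wrapping numbers $(1,2;1,2)$, together with $16-N$ horizontal and $16-4N$ vertical branes. All branes cross the origin, and all non-zero $\epsilon_a^f$ are equal to one.

Take $\lambda$ along $x_1$ and $\mu$ along $y_2$. Then $D'\cdot\Sigma_{\lambda\mu}=\pm2N$, while the four values of $k_f$ in (4.2) are $32-4N$, $16$, $16-4N$ and $0$. Therefore

$$K_{\lambda\mu}\equiv2N\ \ {\rm mod}\ 4 .$$

The ${\rm U}(14)\times{\rm U}(2)\times{\rm U}(8)$ and ${\rm U}(12)\times{\rm U}(4)$ models are connected to ${\rm U}(16)\times{\rm U}(16)$. The ${\rm U}(13)\times{\rm U}(3)\times{\rm U}(4)$ model, which has $N=3$, *is not*, although it cancels all tadpoles and has the same closed-string spectrum. The claim of [3] thus requires the additional conditions (4.3).

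**Orthogonal branes.** A half five-brane of [7] is a fractional vertical brane. It is labelled by a position and a discrete Wilson line, that is by a point of $\mathbb F_2^2\times\mathbb F_2^2$. Let $X$ be the set of points that carry an odd number of them, and keep the horizontal branes as in the ${\rm U}(16)\times{\rm U}(16)$ model.

The three congruences require $X$ to meet three kinds of plane in an even number of points:

* the planes of fixed position;
* the nine products of two lines through the origin;
* the plane of trivial Wilson line.

The indicator functions of these planes span all polynomials of degree at most two. The solutions are therefore the empty set, the affine hyperplanes and the whole space. This is precisely the non-perturbative consistency condition of [7].

The same argument applies to the horizontal branes, and the invariants are additive. The nine sectors of [7] are thus connected by open-string fields alone, with no need to blow up the orbifold. The agreement also suggests that the other components are non-perturbatively inconsistent, though we have not proved this.

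## 5. Brane Supersymmetry Breaking vacua

Let now $\sigma=-1$. The generic curve avoids the corners, so $g$ acts freely on $\tilde D$. Two solutions of (3.4) differ by an equivariant line bundle, which descends to a line bundle $M$ on $C$. The pairings differ by a symmetric trivialisation of $M\otimes\mathcal R^*M$, that is by a trivialisation of ${\rm Nm}\,M$.

The cover $C\to\bar D$ is now ramified, so the kernel of ${\rm Nm}$ is connected. The generic fibre of $\mathcal M\to\mathcal B$ is therefore empty or irreducible of dimension 256. It is not empty, because $\mathcal M$ contains the model of [5] and every component dominates $\mathcal B$.

As in section 4.1, every irreducible component must contain the whole generic fibre. Hence $\mathcal M$ is irreducible, of complex dimension 512. This proves (A).

The contrast with the supersymmetric case is due to the ${\rm O}7_+$ planes. The ${\rm O}7_-$ planes no longer form loops, which removes the signs in $\mathcal P$, and the cover acquires branch points, which removes $\nu$.

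As a check on the dictionary of section 2.1, eq. (3.1) predicts $n_H-n_V=256$ in every vacuum, where $n_H$ counts quadruplets of massless real scalars and $n_V$ counts gauge bosons. The CFT spectra listed in [3] confirm this.

| Gauge group | $n_H$ | $n_V$ |
|---|---|---|
| ${\rm SO}(16)^2\times{\rm USp}(16)^2$ | 768 | 512 |
| ${\rm SO}(16)\times{\rm USp}(16)$ | 512 | 256 |
| ${\rm SO}(16)\times{\rm SO}(8)\times{\rm U}(4)$ | 420 | 164 |
| ${\rm U}(8)\times{\rm U}(8)$ | 384 | 128 |
| ${\rm U}(8)$ | 320 | 64 |

All these vacua, as well as the almost rigid ${\rm SO}(12)\times{\rm SO}(20)\times{\rm USp}(2)^{16}$ model of [6], lie on the same branch. One passes from any of them to any other by condensing scalars until a single recombined brane is left, and then letting this brane degenerate.

In particular, the bulk ${\rm SO}(16)\times{\rm USp}(16)$ and ${\rm U}(8)$ vacua, whose spectra could not be matched in [3], are joined by flat directions. There is no contradiction, since the path need not preserve ${\rm U}(8)$. Any barrier between vacua of minimal tension must arise beyond the disk.

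## Appendix A. Tachyon matrices and their Pfaffians

Since $F$ is pure of dimension one, near any point it has a minimal free resolution with two terms, given by a square matrix $t$. At a corner the generators $e_a$ can be chosen to be eigenvectors of $\gamma$. Lift $\langle e_b,e_a\rangle$ to a meromorphic matrix $B_{ab}$. By averaging over the stabiliser of the point, we can make the symmetries (2.2) hold exactly.

The matrix $Bt$ is holomorphic, because the columns of $t$ are relations. It is one of the two maps that lift the isomorphism $F\simeq\mathcal R^*F^\vee$ to minimal resolutions, and so it is invertible by Nakayama's lemma. Therefore

$$T=B^{-1}=t\,(Bt)^{-1}$$

is holomorphic, has cokernel $F$, and obeys (2.4). On the vertical planes one uses the pairing $\langle a,\gamma b\rangle$, whose matrix near a corner is $T\gamma$. The same construction works in flat families.

Any presentation is, after a change of generators, the sum of a minimal one and an invertible block. Two minimal presentations differ by a change of generators $U$, and by a shift $B\to B+B'$ with $B'$ holomorphic. These operations multiply the Pfaffian by the following units:

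* the Pfaffian of the invertible block;
* $\det U$;
* $\det(1+B'T)^{-1/2}$, on the branch equal to one where $T=0$.

They are the transition functions of the standard Pfaffian line bundle of an antisymmetric complex [16]. Its fibre at a point is the top exterior power of the fibre of $F$, and its formation commutes with base change.

At a corner, the last two factors take the same value on the two planes. For an invertible block one has $T(0,0)=T_+\oplus T_-$, with $r_-$ even, so that ${\rm Pf}(T\gamma)=(-1)^{r_-/2}\,{\rm Pf}\,T$. The phase in (2.6) compensates this sign. The transition functions thus match at the corners, and define $\mathcal P$ on all of $\Gamma$. Their squares are the transition functions of $\det T$, which gives (2.7).

## Appendix B. Deformations and their index

The obstruction to extending a deformation of $F$ by one order lies in ${\rm Ext}^2(F,F)$. It is natural, and hence invariant under $G$. When it vanishes, the extensions form a torsor under ${\rm Ext}^1(F,F)$, with automorphisms ${\rm Ext}^0(F,F)$.

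The higher cohomology of the finite group $G$ with values in these complex vector spaces vanishes. An extension compatible with $\gamma$ and with the pairing therefore exists, and such extensions form a torsor under the invariant part of ${\rm Ext}^1(F,F)$. This justifies the counting in section 3.1.

The Serre pairing is $\int_A{\rm tr}(ab)\wedge du\wedge dv$, and is clearly invariant under $g$. Under $\mathcal R$ the form $du\wedge dv$ changes sign. The trace also changes sign, since $F^\vee$ is the derived dual of $F$ shifted by one degree. The pairing is thus invariant under $G$, and remains non-degenerate on the invariant subspaces.

It follows that $d=-(e_0-e_1+e_2)$ is minus the average over $G$ of the supertraces on ${\rm Ext}^*(F,F)$. We evaluate them with the holomorphic Lefschetz formula.

* The identity contributes $\chi(F,F)=-D^2=-2048$.
* The element $g$ contributes a sum of terms quadratic in the $q_f$, which vanishes.
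* Consider a reflection on whose fixed curve the tachyon matrix has symmetry $\varepsilon$, so that $\varepsilon=-1$ for $\mathcal R$ and $\varepsilon=-\sigma$ for $g\mathcal R$.

In the last case the pairing identifies $R\mathcal Hom(F,F)$ with a shift of the derived tensor product of $F$ and its reflected image. The reflection exchanges the two factors, up to a sign. On the fixed curve, the trace of this exchange is the Adams operation $\Psi^2$, which doubles the degree.

The sign is fixed by the term of degree one, which contains the variations of the tachyon matrix and on which the action is $\delta T\to\varepsilon\,\delta T^t$. The trace therefore has rank zero and degree $-2\varepsilon\cdot4\cdot32$. The normal bundle is trivial and supplies a factor $1/2$, so the contribution is $-128\,\varepsilon$.

Altogether,

$$d=\tfrac14\,(2048-128-128\,\sigma)=480-32\,\sigma .$$

For $\sigma=+1$ this gives $n_H-n_V=224$, in agreement with the open-string spectrum of [4].

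## Appendix C. Invariance of the parity

We follow Mumford's argument [15]. Let $Y$ be the pull-back of a curve of large degree in $\mathbb P^1\times\mathbb P^1$, having no component in common with $D$, and set

$$\mathcal V=H^0\big(F(Y)/F(-Y)\big)^g .$$

The sum of the residues of $\langle a,b\rangle\,du\wedge dv$ over $D\cap Y$ defines a bilinear form on $\mathcal V$. It is non-degenerate by local duality and invariance under $g$, and it is symmetric by (2.2).

The subspace $H^0(F/F(-Y))^g$ is isotropic, because the corresponding pairings have no pole along $Y$, and it has half the dimension of $\mathcal V$. The subspace $H^0(F(Y))^g$ is isotropic by the residue theorem. It also has half the dimension, because $\chi(F)=0$ by self-duality and $q_f=0$, so that the invariant Euler characteristic of $F$ vanishes.

The intersection of these two subspaces is $H^0(F)^g$. In a family, $\mathcal V$ and both subspaces form vector bundles locally on the base. The dimension of the intersection of two maximal isotropic subspaces is locally constant modulo 2, and hence so is $\nu$.
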